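# Boundary Operator Product Expansion Coefficients for Continuous Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate boundary three-point constants at $c<1$ for operators whose weights vary continuously, instead of lying in the first column of the Kac table. The operators are defined in the boundary conformal loop ensembles with $2<\kappa<8$, $\kappa\neq4$, which include the continuum Fortuin–Kasteleyn models. For the loop touching all three sides of a triangle, we prove that the joint moments of its three boundary conformal radii are given by a $6j$ symbol of the modular double. For critical percolation, the Ising model with free boundary, and the other symmetric ensembles, this reduces to a product of double $\Gamma$ functions. It then gives the normalized operator product expansion coefficients of operators that assign arbitrary positive weights to interfaces. Continued to first-column weights, the product becomes the formula of Simmons and Kleban, with each $\Gamma(x)$ multiplied by $\sin(\pi x/2)$.

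## I. Introduction

Boundary operator product expansion (OPE) coefficients fix the universal amplitudes of crossing and connection probabilities in two dimensions. Simmons and Kleban [1] found them for the first-column operators $\psi_m=\phi_{1,m+1}$, at $c=0$ and in the augmented minimal models. Related results cover the minimal models with Cardy boundary conditions [2], degenerate modules at generic central charge [3], and boundary connectivities of conformal loop ensembles (CLE) [4]. All of these concern a discrete set of weights, where null vectors are available.

Loop models also contain operators of continuous weight, which change the fugacity of the loops separating one point from the others. In the bulk their three-point constant is the imaginary DOZZ formula, proposed in [5] and proved in [6]. On the boundary, their exponents were found in [7]. Exact moments are known for a single boundary derivative of SLE [8,9], and for a single bulk conformal radius in the boundary ensembles [10]. To our knowledge, the boundary three-point constant of such operators has not been determined.

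We determine it here. The general result is (21). For the symmetric ensembles it gives the normalized OPE coefficient (28), a function of three continuous weights. Equation (30) shows how the formula of [1] sits inside it.

A $6j$ symbol is to be expected from the role of the fusion kernel in other boundary theories [2,11], including a recent bootstrap solution at $c\le1$ [12]. Pentagon equations have also been used for boundary amplitudes of non-critical strings [13]. We follow the conformal welding method of [6,8], using the welding theorems of [10] and the Liouville structure constants of [14]. The new step is to recognize that cutting a quantum disk along one loop produces exactly one side of the pentagon identity.

## II. Boundary Operators of Continuous Weight

Let $2<\kappa<8$, $\kappa\ne4$, and set

$$b=\frac2{\sqrt\kappa},\qquad Q=b+\frac1b,\qquad p_0=\frac{|b-b^{-1}|}2,\qquad h(p)=p^2-p_0^2 .\tag{1}$$

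The central charge is $1-24p_0^2$. The minimal model parameter $M$ of [1] is given by $b^2=M/(M+1)$, and $\psi_m$ has weight $h(P_m)$ with $P_m=\frac12\big((m+1)b-b^{-1}\big)$. We write $h_i=h(p_i)$, and $\{i,j,k\}=\{1,2,3\}$ when all three indices appear together.

The boundary conformal loop ensemble $\mathrm{BCLE}_\kappa(\rho)$ in the half plane $\mathbb H$ is defined for $\max(-2,\frac\kappa2-4)<\rho<\min(\kappa-4,\frac\kappa2-2)$ [15]. One runs $\mathrm{SLE}_\kappa(\rho;\kappa-6-\rho)$ curves from a boundary root to a dense set of boundary targets. Two branches agree until their targets are separated, and are independent afterwards. We call their excursions from the boundary *arcs*. Each arc belongs to one clockwise ("true") loop and one counterclockwise ("false") loop.

The law of the loops is conformally invariant and does not depend on the root. The false loops are a mirror image of the true loops of $\mathrm{BCLE}_\kappa(\kappa-6-\rho)$. For $\kappa>4$ and $\rho=0$, the true loops are the boundary-touching loops of $\mathrm{CLE}_\kappa$. Put

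$$w=\frac{\kappa-4-2\rho}{4\sqrt\kappa}>0,\qquad h_*=h\Big(\frac Q2-2w\Big)=\frac{(\rho+2)(2\rho+8-\kappa)}{2\kappa}>0 .\tag{2}$$

Fix real points $x_1<x_2<x_3$. They divide the boundary into three sides, and almost surely no loop passes through them. A *pocket* of a loop is a component of its complement that borders a boundary interval. Any other loop meets the boundary only along one such pocket, so at most one loop touches all three sides. The loop on the outer side of the outermost arc separating $x_1$ from $x_2,x_3$ does so. We call it the *central loop*, and let $T$ be the event that it is true.

Let $D_i$ be the pocket of the central loop at $x_i$. Let $f_i$ map it conformally onto $\mathbb H$, sending $x_i$ to $1$ and the ends of its boundary interval to $0$ and $\infty$. Define

$$R(D_i)=\frac1{|f_i'(x_i)|},\qquad R_i=\frac{|x_i-x_j||x_i-x_k|}{|x_j-x_k|},\qquad \Upsilon_i=\frac{R(D_i)}{R_i}.\tag{3}$$

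By Schwarz reflection, $\Upsilon_i$ is a ratio of conformal radii of nested domains. It is therefore conformally invariant and at most $1$. Hence

$$\mathbb E\Big[1_T\prod_iR(D_i)^{-h_i}\Big]=\mathbb E\Big[1_T\prod_i\Upsilon_i^{-h_i}\Big]\prod_{i<j}|x_i-x_j|^{h_k-h_i-h_j}.\tag{4}$$

This is a three-point function of boundary operators of weights $h_i$, and we seek its constant.

Let $\Gamma_b=\Gamma_{1/b}$ be the double gamma function. It has no zeros, its poles are at $-\mathbb Nb-\mathbb Nb^{-1}$, and with $S_b(z)=\Gamma_b(z)/\Gamma_b(Q-z)$,

$$\frac{\Gamma_b(z+b)}{\Gamma_b(z)}=\frac{\sqrt{2\pi}\,b^{bz-1/2}}{\Gamma(bz)},\qquad \frac{S_b(z+b^{\pm1})}{S_b(z)}=2\sin(\pi b^{\pm1}z).\tag{5}$$

From now on, $\pm$ inside a function denotes the product over all choices of sign. Let

$$B(p;t,t')=\Gamma_b\Big(\frac Q2+p\pm t\pm t'\Big),\qquad V(p,t,t')=B(p;t,t')\,B(-p;t,t').\tag{6}$$

For triples $p=(p_1,p_2,p_3)$ and $t=(t_1,t_2,t_3)$, define

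$$a_0=\tfrac Q4-p_1-p_2-p_3,\quad a_i=\tfrac Q4-p_i-t_j-t_k,\quad d_0=\tfrac Q4,\quad d_i=\tfrac Q4+p_j+p_k+t_j+t_k,\tag{7}$$

$$I(p;t)=\int\prod_{l=0}^3S_b(a_l+u)\,S_b(d_l-u)\,\frac{du}{\mathrm i},\qquad J(p;t)=\frac{I(p;t)}{\prod_{l,l'=0}^3\Gamma_b(a_l+d_{l'})}.\tag{8}$$

The contour runs upward and separates the poles of the $S_b(a_l+u)$ from those of the $S_b(d_l-u)$. The function $J$ is entire, even in each variable, and has tetrahedral symmetry [16,17].

The $6j$ symbol of [16] is $J(p;t)\,[V(p_1,p_2,p_3)\prod_iV(p_i,t_j,t_k)]^{1/2}$. It obeys the pentagon identity [16,18] with measure proportional to $\omega(s)\,ds$, where $\omega(s)=\sinh(2\pi bs)\sinh(2\pi s/b)$. Set three of the nine parameters equal to $w$ and three equal to $0$, and cancel the common square roots. For imaginary $p_i$ and $w$ the identity then reads

$$\int_0^\infty\omega(s)\prod_{i=1}^3\Big[V(w,\mathrm is,0)\,J(p_i,w,w;\mathrm is,0,0)\Big]ds=c_b\,V(p_1,p_2,p_3)\,J(p;w,w,w)\,J(p;0,0,0),\tag{9}$$

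where $c_b\ne0$ depends only on $b$.

## III. Analysis

Below, $\propto$ means equality up to a nonzero constant depending only on $\kappa$, $\rho$ and the $x_i$. We work with Liouville quantum gravity [19] at $\gamma=2\min(b,b^{-1})$, and put

$$\alpha=\frac4{\gamma^2},\qquad \lambda_\mu=\sqrt{\frac{\mu}{\sin(\pi\gamma^2/4)}},\qquad \lambda=\lambda_1,\qquad W=\frac{\gamma^2}2-2\gamma w .$$

Then $0<W<\gamma^2/2$. Explicitly, $W=\rho+2$ for $\kappa<4$, and $W=\gamma^2-2+\gamma^2\rho/4$ for $\kappa>4$. The letter $A$ denotes quantum area. We use three published inputs.

The first is conformal welding. Let $\mathrm{QD}$ be the measure on quantum disks, and $\mathrm{QD}_{1,0}$ the same with a bulk point chosen from the area measure. Let $\mathcal D$ be the measure on two-pointed disks of weight $\gamma^2-W$, which we call beads. The pinched annulus $\mathrm{QA}$ is built by sampling $\tau$ from $d\tau/\tau$, sampling a Poisson process of intensity $\mathrm{Leb}_{[0,\tau]}\times\mathcal D$, and joining the beads in a ring.

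For $\kappa<4$, let $\Sigma=\mathrm{QD}_{1,0}$ and let $L$ denote quantum length. For $\kappa>4$, let $\Sigma$ be $\mathrm{QD}_{1,0}$ with forested boundary, forest the inner boundary of $\mathrm{QA}$ as well, and let $L$ denote generalized length. The forest on a boundary of length $\ell$ is coded by a spectrally positive $\alpha$-stable process $X$, stopped on reaching $-\ell$. Each jump is filled with a quantum disk of that boundary length, and $L$ is the stopping time.

Let $\mathsf P$ be the law of the loop surrounding the bulk point, restricted to the event that it is true. With the outer boundary left unmarked and unforested, Theorems 4.1 and 5.19 of [10] state that

$$\mathrm{QD}_{1,0}\otimes\mathsf P\;\propto\;\int_0^\infty L\;\mathrm{Weld}\big(\mathrm{QA}(L),\Sigma(L)\big)\,dL .\tag{10}$$

Here the welding is uniform, the beads become the pockets, and $\Sigma$ becomes the region surrounded by the loop.

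The second input is the law of the boundary length $\ell$ and area of a quantum disk [20]:

$$\mathrm{QD}(d\ell)\propto\ell^{-2-\alpha}d\ell,\qquad k_\mu(\ell):=\mathbb E[e^{-\mu A}\mid\ell]=\frac{2^{1-\alpha}}{\Gamma(\alpha)}(\lambda_\mu\ell)^\alpha K_\alpha(\lambda_\mu\ell).\tag{11}$$

The third is boundary Liouville theory. A quantum disk with three boundary points chosen from the length measure is a Liouville field with three insertions of charge $\gamma$. A bead with one such extra point is a Liouville field with charges $\gamma$, $Q-2w$, $Q-2w$ [8].

Consider the field with charges $\beta_i=Q-2p_i$ at the $x_i$, where $p_i>0$ and $\sum p_i<Q/2$. Let $\ell_i$ be the length of the side opposite $x_i$, and give it the cosmological constant $\mu_i=\lambda\cos(\pi\gamma t_i)$, with $t_i$ imaginary. By Theorem 1.1 of [14], the integral of $e^{-A-\sum\mu_i\ell_i}$ equals $H(p;t)\prod_iR_i^{h_i-1}$, where

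$$H(p;t)\propto V(p_1,p_2,p_3)\,J(p;t)\prod_{i=1}^3\frac{\Xi^{\,p_i}\,B(p_i;t_j,t_k)}{\Gamma_b(2p_i)}\tag{12}$$

and $\Xi>0$ depends only on $\gamma$. With the points at $0,1,\infty$ the integral is $H$ itself.

To compare (12) with [14], write their parameters as $\sigma_j=Q/2+s_j$, so that $t=(s_3,s_1,s_2)$. Their integral has the form (8), with sixteen sums $a_l+d_{l'}$ given by

$$\tfrac Q2\pm p_1-p_2\pm p_3,\quad \tfrac Q2\pm p_1+s_1\pm s_2,\quad \tfrac Q2+p_2\pm s_2\pm s_3,\quad \tfrac Q2\pm p_3-s_1\pm s_3 .$$

By [16], it equals $J(p;t)$ times $\Gamma_b$ of these sixteen numbers. Combining them with the prefactor in [14] gives (12). The reflection coefficient formula of [14] similarly gives, for a bead with outer and inner lengths $\ell_{\rm o}$ and $\ell_{\rm in}$,

$$\mathcal R_s:=\mathcal D\big[1-e^{-A-\lambda\ell_{\rm o}-\lambda\cosh(\pi\gamma s)\ell_{\rm in}}\big]\propto\frac{B(w;\mathrm is,0)}{B(-w;\mathrm is,0)}.\tag{13}$$

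We begin the calculation by dividing (10) by the area surrounded by the loop and forgetting the bulk point. The left side becomes $\mathrm{QD}$ decorated by a loop drawn from the counting measure on true loops. On the right, fix the ring of beads and let $\ell$ be its inner quantum length. Integrate out everything inside the ring against $e^{-A}$, and call the result $Z(\ell)$. We claim that

$$Z(\ell)\propto\int_0^\infty\omega(s)\,e^{-\lambda\cosh(\pi\gamma s)\,\ell}\,ds .\tag{14}$$

We use the standard integrals

$$\frac{K_a(z)}z=\frac1a\int_0^\infty e^{-z\cosh\theta}\sinh(a\theta)\sinh\theta\,d\theta,\qquad \int_0^\infty e^{-z\cosh\theta}K_a(z)\,dz=\frac{\pi\sinh a\theta}{\sin\pi a\,\sinh\theta},\tag{15}$$

the second for $|a|<1$. For $\kappa<4$, equations (10) and (11) give $Z(\ell)\propto\ell^{-1}K_\alpha(\lambda\ell)$. The first integral, with $\theta=\pi\gamma s$, gives (14).

For $\kappa>4$ we have $\alpha=b^{-2}\in(1,2)$. If $A_u$ is the area of the disks attached up to time $u$, then $\mathbb E\,e^{-xX_u-\mu A_u}=e^{u\Psi(x)}$, where

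$$\Psi(x)\propto\int_0^\infty\big(e^{-x\ell}k_\mu(\ell)-1+x\ell\big)\,\ell^{-1-\alpha}d\ell .$$

Differentiate the second integral in (15) with respect to $\cosh\theta$ and continue to $a=\alpha$. This evaluates $\Psi''$, and shows that $\Psi(\lambda_\mu\cosh\theta)=\Lambda_\mu\cosh\alpha\theta$ up to an affine function of $x$, with $\Lambda_\mu\propto\lambda_\mu^\alpha$ positive. The affine function vanishes, because both sides have the form $\mathrm{const}\cdot x^\alpha+o(1)$ as $x\to\infty$. The exponential martingale is bounded until $X$ reaches $-\ell$, so the forest on a boundary of length $\ell$ satisfies

$$\mathbb E\big[e^{-\mu A-\Lambda_\mu\cosh(\alpha\theta)L}\big]=e^{-\lambda_\mu\cosh(\theta)\,\ell}.\tag{16}$$

Differentiating (11) in $\mu$ gives $\mathrm{QD}_{1,0}[e^{-\mu A};d\ell]\propto\lambda_\mu^{\alpha-1}\ell^{-1}K_{\alpha-1}(\lambda_\mu\ell)\,d\ell$. Integrate the $\theta$ derivative of (16) against this measure and use (15):

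$$\Sigma\big[L\,e^{-\mu A-\Lambda_\mu\cosh(\alpha\theta)L}\big]\propto\frac{\lambda_\mu^{\alpha-1}}{\Lambda_\mu}\,\frac{\sinh(\alpha-1)\theta}{\sinh\alpha\theta}.$$

Inverting the Laplace transform with (15) gives $\Sigma[Le^{-\mu A};dL]\propto\Lambda_\mu^{1-b^2}K_{1-b^2}(\Lambda_\mu L)\,dL$. Now integrate over $\mu>1$, using $\mu\propto\Lambda_\mu^{2b^2}$ and $(z^aK_a)'=-z^aK_{1-a}$. The result is

$$\Sigma\big[LA^{-1}e^{-A};dL\big]\propto L^{-1}K_{b^2}(\Lambda_1L)\,dL .\tag{17}$$

Represent (17) by the first integral in (15) with $\theta=2\pi s/b$, and average over the inner forest of the ring using (16). This proves (14) for $\kappa>4$.

Next, mark three boundary points from the length measure, and keep only configurations in which they lie in different pockets. This happens exactly when the loop is central. We now have two descriptions of one measure.

In the first, a Liouville field $\phi$ with charge $\gamma$ at each $x_i$ is decorated by an independent central loop, restricted to $T$. In the second, the ring has three marked beads. Marking three cyclically ordered beads turns $d\tau/\tau$ into $\tau^2d\tau/2$, which is Lebesgue measure on the three gaps between them. By the Palm formula, the ring consists of three independent marked beads and three independent Poisson chains of Lebesgue-distributed duration.

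We change the charges as in Section 4 of [8]. Let $\phi_i=\phi\circ f_i^{-1}+Q\log|(f_i^{-1})'|$ be the field of the $i$th marked bead, and $\phi_{i,\epsilon}$ its average on the semicircle of radius $\epsilon$ about $1$. Multiply both descriptions by

$$\prod_i\epsilon^{(\beta_i^2-\gamma^2)/4}\,e^{(\beta_i-\gamma)\phi_{i,\epsilon}/2}.$$

By Girsanov's theorem this replaces the charge $\gamma$ by $\beta_i$, as seen outside the three small half disks. These half disks do not meet the welded boundary.

In the first description, the semicircle has effective radius $\epsilon R(D_i)$, and the change of coordinates adds $Q\log R(D_i)$ to the field. There is therefore an additional factor

$$R(D_i)^{\,Q(\beta_i-\gamma)/2-(\beta_i^2-\gamma^2)/4}=R(D_i)^{-h_i}.\tag{18}$$

Letting $\epsilon\to0$ gives an identity of measures with the new charges.

Take the $p_i$ positive and small enough that $\sum p_i<Q/2$, $p_i+2w<Q/2$ and $h_i<0$. Integrate $e^{-A-\lambda\ell_\partial}$ in both descriptions, where $\ell_\partial$ is the total outer boundary length. By (14), the integrand factorizes over the six pieces of the ring at fixed $s$. Each chain contributes $\int_0^\infty e^{-\tau\mathcal R_s}d\tau=\mathcal R_s^{-1}$, and each marked bead contributes a structure constant. All integrands are positive, so

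$$H(p;0,0,0)\;\mathbb E\Big[1_T\prod_i\Upsilon_i^{-h_i}\Big]\propto\int_0^\infty\omega(s)\,\mathcal R_s^{-3}\prod_{i=1}^3H(p_i,w,w;\mathrm is,0,0)\,ds .\tag{19}$$

By (12) and (13),

$$\frac{H(p_i,w,w;\mathrm is,0,0)}{\mathcal R_s}\propto\frac{\Xi^{\,p_i}B(p_i;0,0)}{\Gamma_b(2p_i)}\;V(p_i,w,w)\;\Big[V(w,\mathrm is,0)\,J(p_i,w,w;\mathrm is,0,0)\Big].$$

The $s$ integral in (19) is therefore the left side of (9), but at real $p_i$ and $w$.

To continue (9) to these values, consider the convex domain defined by $|\mathrm{Re}\,p_i|+2|\mathrm{Re}\,w|<Q/2$ and $\sum|\mathrm{Re}\,p_i|<Q/2$. In $J(p_i,w,w;\mathrm is,0,0)$, the $s$-dependent factors of the denominator in (8) multiply to exactly $V(w,\mathrm is,0)$. The bracket in (9) is thus $I(p_i,w,w;\mathrm is,0,0)$ times a holomorphic factor independent of $s$.

All sums $a_l+d_{l'}$ have positive real part in this domain, so the contour may be taken vertical. We use $|S_b(z)|\le Ce^{\pi|\mathrm{Im}\,z|(\mathrm{Re}\,z-Q/2)}$, valid for $\mathrm{Re}\,z$ in a compact subset of $(0,\infty)$. With $v=\mathrm{Im}\,u$, it gives

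$$|I|\le C\int_{\mathbb R} e^{-\pi(Q+2\mathrm{Re}\,p_i)|v|-\pi(Q-2\mathrm{Re}\,p_i)|v-s|}\,dv\le C(1+s)\,e^{-\pi(Q-2|\mathrm{Re}\,p_i|)s},\tag{20}$$

locally uniformly in the parameters. Since $\omega(s)\le e^{2\pi Qs}$, the integral in (9) converges locally uniformly. Both sides are holomorphic, so (9) holds throughout the domain.

Insert (9) into (19) and divide by $H(p;0,0,0)>0$. Every factor of (12) cancels, leaving

$$\mathbb E\Big[1_T\prod_i\Upsilon_i^{-h_i}\Big]\propto J(p;w,w,w)\prod_iV(p_i,w,w).$$

The right side is even in each $p_i$. Its poles lie at real $p_i$ with $|p_i|\ge Q/2-2w$, so it is holomorphic in the $h_i$ for $\mathrm{Re}\,h_i<h_*$. The left side is holomorphic for $\mathrm{Re}\,h_i<0$, since $\Upsilon_i\le1$, and the two agree there.

By Landau's theorem, the Laplace transform of a positive measure is singular at its abscissa of convergence. Applied on the diagonal $h_1=h_2=h_3$, this shows that the expectation is finite up to $h_*$. Since $\Upsilon_i\le1$, it is then finite whenever all $\mathrm{Re}\,h_i<h_*$. The right side of (19) is positive, so $\mathbb P(T)>0$. Normalizing at $h_i=0$, we obtain

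$$\boxed{\;\mathbb E\Big[\prod_{i=1}^3\Upsilon_i^{-h_i}\,\Big|\,T\Big]=\frac{J(p_1,p_2,p_3;w,w,w)}{J(p_0,p_0,p_0;w,w,w)}\prod_{i=1}^3\frac{V(p_i,w,w)}{V(p_0,w,w)}\;}\tag{21}$$

for every admissible $\kappa$ and $\rho$ and all $\mathrm{Re}\,h_i<h_*$.

This is the main result of the section. It determines the joint law of the three radii given $T$. On the complement of $T$ the same formula holds with $\rho\to\kappa-6-\rho$, that is, $w\to b/2-w$. For $\mathrm{CLE}_\kappa$ with $4<\kappa<8$, the two values of $w$ are $|P_0|$ and $P_1$. On $T$, the threshold $h_*=8/\kappa-1$ is the weight of $\psi_2$.

## IV. Coefficients for Percolation and Other Symmetric Ensembles

We now take $\rho=\kappa/2-3$, so that $w=b/4$ and $h_*=\frac12-\frac1\kappa$. The value $\kappa=6$ is critical percolation, and $\kappa=3$ is the Ising model with free boundary [21]. Here (21) is the same on $T$ and on its complement, so it holds without conditioning.

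We first evaluate the integral. Put

$$v_0=-\tfrac12(p_1+p_2+p_3),\quad v_i=-v_0-p_i,\quad z_0=\tfrac Q4+v_0-\tfrac b2,\quad z_i=\tfrac Q4+v_i .$$

Work in the nonempty open set where all $\mathrm{Re}\,z_l>0$, and shift $u\to u-v_0+b/2$ in (8). The integrand becomes $S_b(z_0+b+u)S_b(z_0-u)\prod_{i=1}^3S_b(z_i\pm u)$. Using (5) and keeping the part even in $u$,

$$I=\sin(\pi bz_0)\int_{\mathrm i\mathbb R}2\cos(\pi bu)\prod_{l=0}^3S_b(z_l\pm u)\,\frac{du}{\mathrm i}.$$

The hyperbolic beta integral [22] states that, for $\mathrm{Re}\,z_l>0$ and $\sum_{l=0}^5z_l=Q$,

$$\int_{\mathrm i\mathbb R}\frac{\prod_{l=0}^5S_b(z_l\pm u)}{S_b(\pm2u)}\,\frac{du}{\mathrm i}=2\prod_{l<l'}S_b(z_l+z_{l'}).\tag{22}$$

By (5), $2\cos(\pi bu)=S_b(\pm u)S_b(\frac b2\pm u)/S_b(\pm2u)$. Since $z_0+\dots+z_3=Q-b/2$, our integral is the limit $z_4\to0$, $z_5\to b/2$ of (22). The integrand stays bounded near $u=0$ in this limit. Hence

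$$I\propto\prod_{l=0}^3S_b\big(\tfrac Q4+v_l\big)S_b\big(\tfrac Q4+\tfrac b2+v_l\big)\prod_{i=1}^3S_b\big(\tfrac1{2b}-p_i\big)S_b\big(\tfrac Q2+p_i\big).\tag{23}$$

The sixteen sums in (8) are now $\frac Q2+2v_l$, $\frac Q2-p_i\pm\frac b2$, and $\frac Q2+p_i$ taken twice. Let $G(z)=\Gamma_{b/\sqrt2}(z/\sqrt2)$ and $\delta=\frac Q2+\frac1b$. Splitting and rescaling the period lattice in Barnes' definition gives the duplication formulas

$$\begin{aligned}\Gamma_b(\tfrac Q2+2v)&\propto2^{-2v^2}\,\Gamma_b(z)\,\Gamma_b(z+\tfrac b2)\,\Gamma_b(z+\tfrac1{2b})\,\Gamma_b(z+\tfrac Q2),\qquad z=\tfrac Q4+v,\\ G(\delta\pm2v)&\propto2^{-v^2}\,\Gamma_b(\tfrac\delta2\pm v)\,\Gamma_b(\tfrac{\delta+b}2\pm v).\end{aligned}\tag{24}$$

Together they imply $S_b(z)S_b(z+\frac b2)/\Gamma_b(2z)\propto2^{v^2}/G(\delta\pm2v)$. Since $\sum v_l^2=\sum p_i^2$, equation (21) becomes

$$\mathcal M(p):=\mathbb E\Big[\prod_i\Upsilon_i^{-h_i}\Big]=\frac{\Pi(p_0,p_0,p_0)}{\Pi(p_1,p_2,p_3)}\prod_{i=1}^3\frac{F(p_i)}{F(p_0)},\tag{25}$$

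where

$$\Pi(p_1,p_2,p_3)=G(\delta\pm p_1\pm p_2\pm p_3),\qquad F(p)=2^{p^2}\,\Gamma_b\big(\tfrac Q2\pm p\big)\,\Gamma_b\big(\tfrac1{2b}\pm p\big).$$

Next we express (25) in terms of interface weights. Consider the arcs separating $x_i$ from the other two points, ordered from the outside in. Let $D_i=D_i^1\supset D_i^2\supset\cdots$ be the domains that they cut off at $x_i$, and let $N_i(\epsilon)$ be the number of $n$ with $R(D_i^n)>\epsilon$.

Choose the root of the exploration outside the three pockets. A countable dense set of roots covers all configurations, and which roots qualify is decided by the central loop. Once $D_i$ is cut off, the branch inside it continues independently as an $\mathrm{SLE}_\kappa(\rho;\rho)$, with force points at the ends of its boundary interval.

Send $x_i$ to infinity, and use $-\log R$ of the unexplored domain as time. Let $z\in[0,1]$ be the relative position of the driving point between the force points. By Itô's formula, $z$ is a reflected diffusion with generator

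$$b^{-2}\Big[z(1-z)\,\partial_z^2+\big(1-\tfrac{b^2}2\big)(1-2z)\,\partial_z\Big].$$

Successive arcs correspond to its crossings of $[0,1]$. Given the central loop, the increments $\log\big(R(D_i^n)/R(D_i^{n+1})\big)$ are therefore independent copies of the crossing time $\xi$.

The eigenfunction with eigenvalue $-h(p)$ that is regular at $0$ is ${}_2F_1\big(\frac{1-b^2}2+bp,\frac{1-b^2}2-bp;1-\frac{b^2}2;z\big)$. Optional stopping and Gauss's formula at $z=1$ give, for $h(p)<h_*$,

$$\mathbb E\,e^{h(p)\xi}=\frac1{y(p)},\qquad y(p)=\frac{\cos\pi bp}{\cos\pi bp_0}.\tag{26}$$

As $h$ ranges over $(-\infty,h_*)$, the weight $y$ takes every positive value once.

Let $g(t)=e^{ht}\,\mathbb E[y^{N_i(\epsilon)}\mid R(D_i)=\epsilon e^t]$. For $t>0$ it obeys a renewal equation with probability kernel $ye^{h\xi}\,\mathbb P(d\xi)$ and forcing term $ye^{ht}\,\mathbb P(\xi\ge t)$. By (26), the kernel is non-lattice and the forcing term decays exponentially. The key renewal theorem shows that $g$ is bounded on $t>0$ and tends to a limit $\nu(p)>0$.

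For $\epsilon\le1$, the conditional expectation of $\epsilon^{-h_i}y(p_i)^{N_i(\epsilon)}$ is thus at most $C(1+R(D_i)^{-h_i})$. The product of these bounds is integrable by (25). Dominated convergence gives

$$\lim_{\epsilon\to0}\mathbb E\Big[\prod_i\epsilon^{-h_i}\,y(p_i)^{N_i(\epsilon)}\Big]=\mathcal M(p)\prod_i\nu(p_i)\prod_{i<j}|x_i-x_j|^{h_k-h_i-h_j}.\tag{27}$$

The two-point function is the case $p_1=p_2$, $p_3=p_0$, in which the third operator is the identity. Normalize each operator to have unit two-point coefficient, as in [1]. The factors $\nu$ and $F$ cancel, and the OPE coefficient is

$$\boxed{\;C(p_1,p_2,p_3)=\frac1{\Pi(p_1,p_2,p_3)}\sqrt{\frac{\Pi(p_1,p_1,p_0)\,\Pi(p_2,p_2,p_0)\,\Pi(p_3,p_3,p_0)}{\Pi(p_0,p_0,p_0)}}\;}\tag{28}$$

for any three positive arc weights $y(p_i)$. Equations (25) and (28) are the main results of this section.

Finally we compare with the first column. The function $C^2$ is meromorphic in the $p_i$. Shift $p_1$ and $p_2$ by $b/2$, and put $K=p_1+p_2\pm p_3$ and $x=b(\frac Q2+K)$. By (5), each of the two values of $K$ multiplies $1/\Pi$ by a constant, an exponential in $K$, and

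$$\frac{\Gamma(\frac{1+x}2)}{\Gamma(1-\frac x2)}=\frac{2^{1-x}}{\sqrt\pi}\,\varphi(x),\qquad\varphi(x):=\Gamma(x)\sin\frac{\pi x}2 .$$

The constants and exponentials cancel in (28), so

$$\frac{C(p_1+\frac b2,p_2+\frac b2,p_3)^2}{C(p_1,p_2,p_3)^2}=\frac{\varphi\big(b(\frac Q2+p_1+p_2\pm p_3)\big)^2}{\varphi\big(b(\frac Q2+2p_1\pm p_0)\big)\,\varphi\big(b(\frac Q2+2p_2\pm p_0)\big)}.\tag{29}$$

This is the index-raising recursion of [1], with $\varphi$ in place of $\Gamma$, now valid for continuous indices.

Start from $C(P_0,P_0,P_0)=1$. Let $m_1,m_2,m_3$ be nonnegative integers such that $N=\frac12\sum m_i$ is an integer and $N\ge m_i$. Iterating (29) gives

$$C(P_{m_1},P_{m_2},P_{m_3})^2=\frac{\prod_{n=1}^N\varphi\big(b^2(n+1)-1\big)^2\;\prod_{i}\prod_{n=1}^{N-m_i}\varphi(b^2n)^2}{\prod_{i}\prod_{n=1}^{m_i}\varphi\big(b^2(n+1)-1\big)\,\varphi(b^2n)}\tag{30}$$

for irrational $b^2$, and by continuity in $b$ wherever the right side is finite. Replacing $\varphi$ by $\Gamma$ gives exactly the square of the general coefficient of [1], without its normalization factors $\alpha$. At percolation, $b^2=2/3$, the sines are elementary, and in the notation of [1]

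$$C(P_1,P_1,P_2)=\sqrt2\;C_{112},\qquad C(P_2,P_2,P_2)=\frac{C_{222}}{\sqrt2}=\frac{2^{3}\,\pi^{5/2}}{3^{3/4}\,\Gamma(1/3)^{9/2}} .\tag{31}$$

The factors of $\sqrt2$ have a simple interpretation. The momentum $P_2$ corresponds to $y=0$, which forbids separating interfaces and so allows a connecting cluster of either color. This doubles each two- and three-point function containing $\psi_2$. The derivation of (28) does not use the crossing argument of [1], so (31) is an independent check.

## V. Conclusions

We have extended the first-column boundary OPE coefficients to a family with three continuous weights. Equation (21) gives the joint law of the three boundary conformal radii in every admissible $\mathrm{BCLE}_\kappa(\rho)$ with $\kappa\neq4$. For percolation and the other symmetric ensembles, (28) is the fully normalized coefficient, a boundary counterpart of the imaginary DOZZ formula.

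These results concern the continuum ensembles. For general $\rho$ we have not evaluated $\mathbb P(T)$. For weights above $h_*$, equation (30) is an analytic continuation and not a probabilistic statement. The pentagon identity allows a different value of $w$ on each side of the triangle, which suggests an extension to three different boundary conditions.
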